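# Simultaneous Bend Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Tamassia, a plane graph of maximum degree 4 can be drawn orthogonally with the fewest bends in polynomial time. We study the simultaneous version. Given $k$ plane graphs on one vertex set, the task is to find planar orthogonal drawings that coincide on all vertices and shared edges and have the fewest bends in total.

We prove that Tamassia's theorem extends to two graphs but, unless P = NP, not to three: for a biconnected shared graph the problem is polynomial for $k=2$ and NP-hard for $k\ge 3$. For two graphs with a connected shared graph, it is polynomial if the union graph has maximum degree 4 and NP-hard for maximum degree 5. All such instances admit a 3-approximation and an exact algorithm that is fixed-parameter tractable in the number of bends. Our drawings also minimize the number of crossings between every two independent edges.

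## 1 Introduction

Let $G_1,\dots,G_k$ be simple planar graphs of maximum degree 4 on a common vertex set, any two of which intersect in the same *shared graph* $G_\cap$. Edges outside $G_\cap$ are *exclusive*. An *OrthoSEFE* consists of planar orthogonal grid drawings of the $G_i$ that agree on every vertex and every shared edge. Exclusive edges of different graphs may cross or overlap, and they may leave a vertex through the same port.

Angelini et al. [2] introduced OrthoSEFEs as the orthogonal counterpart of simultaneous embeddings with fixed edges, or SEFEs (see [7] for a survey). They studied the choice of embeddings, proving hardness results and solving the case of two graphs with a biconnected shared graph and union degree at most 5. They also showed that three bends per edge suffice for positive instances with a biconnected shared graph. The existence of a SEFE of two graphs was recently shown to be decidable in polynomial time [10]. Other work on bends in simultaneous drawings gives worst-case bounds, such as six bends per edge for SEFEs [12] and for drawings with right-angle crossings [4].

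For a single graph, the basic result on orthogonal drawings is an exact optimization theorem. Once the embedding is chosen, the number of bends can be minimized by a flow computation [15, 8]. Minimizing over all embeddings is NP-hard [13]. It is therefore natural to consider the following problem.

> **MinBend-$k$.** Given plane graphs $G_1,\dots,G_k$ as above, which induce the same plane embedding of $G_\cap$, find an OrthoSEFE with these embeddings that has the fewest bends, or report that none exists.

Embeddings include the outer face, and a bend on a shared edge counts once. We know of no earlier result on the complexity of this problem for $k\ge2$. Two related problems are NP-hard. One is bend minimization when a subgraph is already drawn [3, 5]. The other is bend minimization in the Kandinsky model [11], where several edges may leave a vertex on the same side [6].

Two difficulties arise for $k=2$. First, it is not enough to give the shared edges the same bends in both drawings, because they must also receive the same coordinates. One could planarize the union and apply Tamassia's algorithm, but the crossings are not part of the input. Second, one must decide which edges share a port.

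**Contributions and Outline.** In Section 2 we give an exact combinatorial formula for the optimum when $k=2$ and $G_\cap$ is connected. Its main ingredient is that all avoidable crossings can be removed without adding a bend. In Section 3 we prove NP-hardness for three graphs with a biconnected shared graph, and for two graphs with a connected shared graph and union degree 5. Section 4 contains our main result: **MinBend-2 is solvable in polynomial time whenever the shared graph is biconnected** (Theorem 4). In Section 5 we extend the algorithm to connected shared graphs, where the only obstacle is one kind of leaf of $G_\cap$. Section 6 lists what remains open. The proofs for Section 2 are in the Appendix.

## 2 Preliminaries

Our reductions start from **Orthogonal 01-Embeddability**. The input is a plane graph $G$ of maximum degree 4 whose edges are partitioned into *0-edges* and *1-edges*. The question is whether $G$ has a planar orthogonal drawing with its given embedding in which every $i$-edge has exactly $i$ bends. Bläsius, Brückner and Rutter [6] proved this NP-hard. We may assume that $G$ is connected, since components can be tested separately.

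**Shapes.** Angles are measured in units of $90^\circ$. Let $K$ be a connected plane multigraph. A *corner* is a pair $(h,h')$ of half-edges at a vertex such that $h'$ follows $h$ counterclockwise. A *shape* assigns an integer angle $\alpha(c)$ to each corner and an integer *rotation* $r(e)$ to each directed edge. The rotation stands for left bends minus right bends, and it changes sign when $e$ is reversed. The angles at each vertex must sum to 4. Each face $f$, traversed with $f$ on the left, must satisfy

$$\sum_{e\text{ on }f} r(e)+\sum_{c\text{ in }f}\bigl(2-\alpha(c)\bigr)=\begin{cases}4&\text{if $f$ is bounded,}\\-4&\text{otherwise.}\end{cases}\tag{1}$$

We allow zero and negative angles, and call a shape *proper* if all angles are positive.

Tamassia's realization theorem [15] states the following. Every planar orthogonal drawing of $K$ has a proper shape. Conversely, every proper shape belongs to a drawing with $|r(e)|$ bends on each edge $e$, computable in time polynomial in the size of $K$ and the number of bends.

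We use two elementary facts. Any angles that sum to 4 at every vertex extend to a shape: solve (1) along a spanning tree of the dual, and the last equation follows from Euler's formula. For bounded angles this gives polynomially bounded rotations. Also, a shape restricts to a shape of any connected subgraph, by adding up the angles that merge.

The next lemma is a form of the standard duality between planar circulations and potentials [14].

**Lemma 1.** *Fix a reference shape $(\alpha_0,r_0)$ of $K$. The shapes of $K$ are exactly the assignments*
$$\alpha(h,h')=\alpha_0(h,h')+\pi(h')-\pi(h),\qquad r(e)=r_0(e)+\pi(e^+)-\pi(e^-),$$
*where $\pi$ is an integer* potential *on the half-edges, and $e^-,e^+$ are the first and second half of $e$.*

**Overlays.** For the rest of this section let $k=2$ and let $G_\cap$ be connected. The exclusive edges of $G_1$ are *red* and those of $G_2$ are *blue*. A *sector* is a corner of $G_\cap$.

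An *overlay* is a topological drawing of $G_1\cup G_2$ that induces the given embeddings and in which red and blue edges cross transversally, finitely often. We regard it as a plane graph whose vertices include the crossings. Its *end order* lists the exclusive edges in each sector counterclockwise. A *lens* is a bounded face with just two vertices, both of them crossings.

Cut the plane along $G_\cap$ and stretch each sector to a boundary interval. An inner face becomes a disc. The outer face becomes a punctured disc, which we replace by its universal cover, a half-plane. We call the lifts of the exclusive edges to these surfaces *chords*. The embeddings and the end order determine where the chords end. For the outer face this holds because the outer face of $G_i$ tells us on which side of an edge the puncture lies.

**Lemma 2.** *For each end order there is exactly one lens-free overlay, as a plane graph. In it, two chords cross once if their ends alternate, and otherwise not at all. It has $O(n^2)$ vertices and is computable in polynomial time.*

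Two chords that start in the same sector end in different sectors, because $G_1\cup G_2$ is simple. Sorting them by their other ends gives the unique end order in which no two such chords alternate. We call it the *canonical order* and denote its lens-free overlay by $H$.

**Sector Costs.** Consider a sector with exclusive edges $e_1,\dots,e_j$ in canonical order. We measure angles counterclockwise from the first shared edge of the sector. In a drawing, the *port* of $e_i$ is the angle of its first segment. The *heading* of a later segment is the port plus the rotation accumulated so far. Thus the headings along $e_i$ form a walk on $\mathbb Z$ with steps $\pm1$, one step per bend.

A shape of $H$ gives the sector a total angle $\omega$, and gives $e_i$ an angle $z_i$. A *routing* of the sector consists of walks $W_i$ from integers $d_i$ to $z_i$ such that:

- **(R1)** $\omega\ge1$, all $d_i$ lie in $[1,\omega-1]$, and $d_i<d_{i'}$ whenever $i<i'$ and $e_i,e_{i'}$ have the same color;
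- **(R2)** $\min W_i<\max W_{i'}$ whenever $i<i'$ and $e_i,e_{i'}$ have different colors.

Condition (R2) plays the role of the bend-or-end property of Kandinsky drawings [11]. Let $\varphi(z,\omega)$ be the minimum total number of steps in a routing, or $\infty$ if there is none.

A shape of $H$ is *admissible* if all angles at crossings equal 1. Its *cost* is
$$\sum_{e\in E(H)}|r(e)|+\sum_{\text{sectors}}\varphi(z,\omega).$$

**Theorem 1.** *If $G_\cap$ is connected, the optimum of MinBend-2 equals the minimum cost of an admissible shape of $H$. Both are infinite if no OrthoSEFE exists. More precisely:*

1. *An OrthoSEFE with $b$ bends yields an admissible shape and routings of total cost at most $b$, in which each $W_i$ is an initial part of the sequence of headings of $e_i$.*
2. *From an admissible shape of finite cost $b$ one can construct, in time polynomial in $n+b$, an OrthoSEFE with at most $b$ bends. Independent edges meet in it only at right-angle crossings, and exactly as often as in $H$.*

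Alternating chords cross in every overlay, and for independent edges alternation does not depend on the end order. So no overlay has fewer crossings between two independent edges than the drawing in part 2.

## 3 Hardness Results

As in the reduction to the Kandinsky model in [6], we replace each 1-edge by a gadget that is cheapest exactly when it turns by $\pm90^\circ$. Throughout, $G$ is an instance of Orthogonal 01-Embeddability with $N$ 1-edges, and its 0-edges become shared edges.

**Theorem 2.** *MinBend-$k$ is NP-hard for every $k\ge3$, even if the shared graph is biconnected.*

*Proof.* It suffices to treat $k=3$, since further graphs may be taken equal to $G_\cap$.

*Construction.* Replace each 1-edge $xy$ by the following gadget.

- The shared edges are $xv$, $wy$, and those of the paths $v,s,t,u$ and $v,s',t',u'$.
- The exclusive edges are $p=vu$ in $G_1$, $q=vw$ in $G_2$, and $p'=vu'$ in $G_3$.
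- The neighbors of $v$ in counterclockwise order are $x,s,u,w,u',s'$. The cycles $C=vstu$ and $C'=vs't'u'$ bound inner faces.
- Each of $s,t,u,s',t',u'$ receives two pendant shared edges outside these faces. Vertex $w$ receives one on each side of the path $v,w,y$.

The union is a plane graph $K$. To make the shared graph biconnected, subdivide each shared edge of $K$ by a *midpoint*. In each face of $K$ add a cycle, its *ring*, running along the boundary. Join the ring by a *spoke* to each occurrence of a midpoint or a leaf on that boundary. Between consecutive spokes, put a sufficiently large constant number of ring vertices. All new edges are shared. A midpoint has a spoke on either side, so the subdivided edge cannot turn there.

The exclusive edges form disjoint induced stars, so each cycle of $K$ has at least two shared edges. Hence the duals of the shared edges form a 2-edge-connected spanning subgraph of the dual of $K$. After deleting any one vertex from $G_\cap$, the rings therefore still lie in one component. Each remaining midpoint retains a spoke, and each remaining vertex of $K$ retains a neighbor that is a midpoint or a ring vertex. Thus $G_\cap$ is biconnected.

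We claim that $3N$ bends suffice if and only if $G$ is a positive instance.

*Lower bound.* In any OrthoSEFE, the edges $p,q,p'$ all use port 1 of their sector at $v$. Since $K$ has no crossings, their order is canonical. Apply Theorem 1(1) to $G_1,G_2$ and to $G_2,G_3$. By (R2), if $p$ is straight then $q$ attains heading 2, and if $p'$ is straight then $q$ attains heading 0.

The cycle $C$ has four forced interior right angles and is straight at its midpoints. So it has at least two bends if $p$ is bent. The same holds for $C'$ and $p'$. There are three cases.

- Both $p$ and $p'$ are bent. Then the gadget has at least four bends.
- Exactly one is bent. Then $q$ is bent too, and the gadget has at least three bends. Equality requires that $q$ has exactly one bend.
- Neither is bent. Then $q$ starts with heading 1 and attains both 0 and 2, so it has at least three bends. Equality requires that it ends with heading 0 or 2.

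With $3N$ bends in total, each path $x,v,w,y$ therefore has rotation $\pm1$, and each 0-edge is straight. The drawing of $G_2$ thus yields a proper shape of $G$ with these rotations. By the realization theorem, $G$ is positive.

*Upper bound.* Take a valid drawing of $G$. If $xy$ turns left, replace its bend by a small copy of the following drawing:
$$v=(0,0),\quad s=(1,0),\quad t=(1,5),\quad u=(0,5),$$
$$s'=(-2,0),\quad t'=(-2,2),\quad u'=(-1,2),\quad w=(-1,4).$$
Here $p$ is straight, $q$ bends at $(0,4)$, and $p'$ bends at $(0,1)$ and $(-1,1)$. The edge to $x$ leaves $v$ downwards, and the edge to $y$ leaves $w$ to the left. For a right turn, use the mirror image with primed and unprimed names exchanged.

Draw pendant edges and spokes as short segments, and let each ring follow the boundary of its face closely. A ring turns only a bounded number of times between consecutive spokes, so all its turns can be placed at vertices. This gives $3N$ bends. ∎

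For two graphs, at most two edges use one port. Hardness now comes from the competition for the three free ports at a leaf of $G_\cap$.

**Theorem 3.** *MinBend-2 is NP-hard, even if the shared graph is connected and the union graph has maximum degree 5.*

*Proof.* Consider a sector with $\omega=4$ and four exclusive edges of alternating colors. Put
$$F(a,b)=\varphi\bigl((a,a,b,b+1),4\bigr)+|b-1|.$$
We first show that
$$F(1,2)=2,\qquad F(2,1)=3,\qquad F(a,b)\ge3\ \text{ for }(a,b)\neq(1,2).\tag{2}$$
The routings $(1),(2,1),(2),(3)$ and $(1,2),(1,2),(2,1),(2)$ give the two upper bounds. For the lower bounds, suppose that $F(a,b)\le2$. By (R2), the walks $W_1,W_2$ are not both constant.

If $b\ne1$, the routing has exactly one step, so $W_3=(b)$ and $W_4=(b+1)$. Then (R1) forces $b=2$. If $W_1$ is constant, then $a=d_1<d_3=2$. If $W_2$ is constant, then $a=d_2<\max W_3=2$. In both cases $a=1$ and $F=2$.

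If $b=1$, then $W_3$ is not constant, since $d_3\ge2$. Hence $W_3=(2,1)$, $W_4=(2)$, and $W_1,W_2$ have one step in total. But now $d_1=d_2=1$, so $W_1$ and $W_2$ have lengths of equal parity. This contradiction proves (2).

*Construction.* Call a vertex *rigid* if it has four edges, at least three of them shared. A *link* is a path of length at least 2 whose inner vertices are made rigid by pendant shared edges.

Replace each 1-edge $xy$ by a shared path $x,s,m,t,y$, and attach a *lever* on each side of it. A lever has vertices $v,A,B$ and seven links.

- Five links start at $v$. Their first edges are $e_0,\dots,e_4$ in counterclockwise order. The edges $e_1,\dots,e_4$ are exclusive with alternating colors, and all other edges are shared.
- The links of $e_1,e_2$ end at $A$. Those of $e_3,e_4,e_0$ end at $B$.
- In the first lever, two further links join $A$ to $s$ and $B$ to $t$. In the second, they join $A$ to $t$ and $B$ to $s$.

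One pendant edge makes $A$ rigid. The shared graph is connected. The union has maximum degree 5 and no crossings, so it equals $H$.

*Costs.* In a cheapest shape we may assume that all angles at rigid vertices are 1. Indeed, finite cost fixes the sectors there, and a deviation of the exclusive edge can be moved into its rotation at no extra cost. Choose a reference shape with this property in which $z_1=\dots=z_4=0$ at each $v$, and each path $s,m,t$ is straight. By Lemma 1, each rigid vertex $X$ then has a single potential $\theta_X$. Let $\theta_v$ be the potential of $e_0$ at $v$.

The rotations along a link sum to the difference of the potentials at its ends plus a constant. The minimum cost of the link is the absolute value of this sum. Inserting a rigid vertex at which the link turns changes its constant by $\pm1$ and affects nothing else. So we can prescribe all constants, using polynomially many vertices.

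Write $a=\theta_A-\theta_v$ and $b=\theta_B-\theta_v$. We choose the constants so that the five links at $v$ cost
$$|b-1|,\quad |a-z_1|,\quad |a-z_2|,\quad |b-z_3|,\quad |b+1-z_4|.$$
The other two links get constant 0. Extending a walk at its end preserves (R1) and (R2). Hence, minimized over $z$, the sector at $v$ and its five links cost $F(a,b)$.

Let $\delta=\theta_s-\theta_t$. By (2), the minimum cost of the first lever is 2 for $\delta=-1$, is 3 for $\delta=1$, and is at least 3 otherwise. The same holds for the second lever with $-\delta$ in place of $\delta$. Together they cost at least 5, and 5 is attainable exactly when $\delta=\pm1$. If $sm$ and $mt$ have rotation 0, the angles at $m$ are $2\pm\delta$.

Thus a shape of cost $5N$ restricts to a proper shape of the subdivided graph $G$ with no rotations, straight at each $s$ and $t$, and with a right angle at each $m$. Reading $m$ as a bend shows that $G$ is positive. Conversely, a valid drawing of $G$ gives such a shape. By Lemma 1 it is described by potentials with $\delta=\pm1$ in every gadget, and these extend to the levers at total cost $5N$. Theorem 1 completes the proof. ∎

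## 4 Shared Graph is Biconnected

Write $x^+=\max(x,0)$. A *tension program* has integer variables, constraints of the form $y-y'\le\kappa$, and an objective to be minimized that is a sum of terms $(y-y'+\kappa)^+$. All constants $\kappa$ are integers. Introducing one variable for each term gives a linear program with a totally unimodular matrix. Hence tension programs are solvable in polynomial time; see also [1].

By Lemma 1, each $|r(e)|$ is a sum of two such terms. The next lemma treats the sectors. In it, a constant such as the bound in $d_i\ge1$ is understood relative to the potential of the first edge of the sector, so that every expression is a difference of two variables plus a constant.

**Lemma 3.** *In each of the following cases, the cost of a sector, as a function of $z$ and $\omega$, is the optimum of a tension program of constant size:*

*(a) the ports $d_i$ are prescribed;*

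*(b) the sector contains at most one edge of one of the colors.*

*Proof.* A shortest walk from $d_i$ to $z_i$ that visits a value $m_i$ has length
$$|d_i-m_i|+|m_i-z_i|.\tag{3}$$
Condition (R1) consists of difference constraints, so only (R2) needs attention.

(a) Condition (R2) holds automatically for a pair $i<i'$ unless $d_i\ge d_{i'}$. Call such a pair *inverted*. No index is the larger member of one inverted pair and the smaller member of another. Otherwise there are $i<i'<i''$ with $d_i\ge d_{i'}\ge d_{i''}$. Then $e_i$ and $e_{i''}$ have the same color, contradicting (R1).

So only one of $\min W_i$ and $\max W_i$ matters for each $i$, and we represent it by a variable $m_i$. The program minimizes the sum of the terms (3), subject to (R1) and to $m_i<m_{i'}$ for all inverted pairs.

(b) If only one color occurs, (R2) is void. Otherwise let $e_t$ be the only edge of its color. If $t=1$ or $t=j$, again only one extreme of each walk matters. We use the terms (3) with variable ports, and require $m_i<m_{i'}$ for all pairs in (R2).

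Now let $1<t<j$. For $i\ne t$ we keep the variables $d_i,m_i$, their constraints from (R1), and the terms (3). For $e_t$ we use two variables $L,U$ with
$$L\ge1,\qquad L>m_i\ \ (i<t),\qquad U<\omega,\qquad U<m_i\ \ (i>t),$$
and the cost
$$(L-z_t)^++(z_t-U)^+.\tag{4}$$

To see that this is exact, fix all walks other than $W_t$. Put $m_i=\min W_i$ for $i<t$ and $m_i=\max W_i$ for $i>t$. Take $L$ as small and $U$ as large as the constraints allow. A walk from $[1,\omega-1]$ to $z_t$ completes the routing if and only if its maximum is at least $L$ and its minimum is at most $U$. Such a walk has at least $(L-z_t)^+$ downward steps and at least $(z_t-U)^+$ upward steps. So (4) is a lower bound on its length.

Since $e_{t-1}$ and $e_{t+1}$ have the same color,
$$L\le d_{t-1}+1\le d_{t+1}\le U+1.$$
In particular, both $L$ and $U$ lie in $[1,\omega-1]$. If $z_t<L$, walk down from $L$ to $z_t$, which is at most $U$. If $z_t>U$, walk up from $U$ to $z_t$, which is at least $L$. Otherwise stay at $z_t$. In each case the length equals (4).

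Thus every routing gives a solution of the program that costs no more. Conversely, a solution gives walks through the values $m_i$ for $i\neq t$. Replacing each $m_i$ by the actual extreme of its walk only relaxes the constraints on $L$ and $U$. So these walks extend to a routing that costs no more than the solution. ∎

**Theorem 4.** *MinBend-2 can be solved in polynomial time if the shared graph is biconnected. The resulting OrthoSEFE also has the minimum number of crossings between every two independent edges.*

*Proof.* Compute $H$ and an admissible reference shape. By Lemma 1, the admissible shapes are given by the potentials that are constant on the four half-edges at each crossing.

Every vertex has at least two sectors, so finite cost implies $\omega\le3$ in each of them. If a sector has at least two edges of each color, then it has exactly two of each, and (R1) forces both colors to use the ports 1 and 2. Lemma 3(a) applies to such a sector, and Lemma 3(b) applies to all others.

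Minimizing the cost of an admissible shape is therefore one tension program of size $O(n^2)$. If it is feasible, its optimum is polynomially bounded: choose bounded angles with finite sector costs and extend them to a shape. Theorem 1 turns an optimal solution into the required drawing. ∎

**Corollary 1.** *If the shared graph of two planar graphs is triconnected, an OrthoSEFE with the fewest bends over all embeddings can be found in polynomial time.*

*Proof.* The rotation system of $G_\cap$ is unique up to reflection, and two nonadjacent vertices lie on at most one common face. This determines the rotation systems of $G_1$ and $G_2$. Apply Theorem 4 to the $O(n^2)$ compatible choices of outer faces. ∎

## 5 Shared Graph is Connected

Call a vertex *crowded* if it is a leaf of $G_\cap$ and has at least two exclusive edges of each color. The vertices $v$ in the proof of Theorem 3 are crowded. Such vertices are the only source of hardness.

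**Theorem 5.** *Consider MinBend-2 with a connected shared graph and $\ell$ crowded vertices.*

1. *An optimal drawing can be computed in time $9^\ell n^{O(1)}$.*
2. *Whether $b$ bends suffice can be decided in time $9^b n^{O(1)}$.*
3. *A drawing with at most $\mathrm{OPT}+2\ell\le3\,\mathrm{OPT}$ bends can be computed in polynomial time.*

*Proof.* The argument for Theorem 4 handles every sector except those at crowded vertices. At a crowded vertex each color has at most three choices of ports. We try all combinations and use Lemma 3(a), which proves part 1.

At a crowded vertex two edges of different colors have the same port, so (R2) forces at least one step. Hence $\ell\le\mathrm{OPT}$, which gives part 2.

For part 3, prescribe at each crowded vertex the ports $1,3$ for a color with two edges, and $1,2,3$ for a color with three. Any routing can be given these ports by prepending one step to at most one walk of each color. This preserves (R2) and adds at most 2 to the cost. ∎

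A crowded vertex has degree at least 5 in the union graph. Together with Theorem 3 we obtain the exact degree threshold.

**Corollary 2.** *For connected shared graphs, MinBend-2 is polynomial if the union graph has maximum degree at most 4, and NP-hard for maximum degree 5.*

## 6 Conclusions and Future Work

With a biconnected shared graph and given embeddings, bends can be minimized efficiently for two graphs, while the problem is NP-hard for three. For two graphs with a connected shared graph, there is no trade-off between bends and crossings of independent edges.

Apart from Corollary 1, our results assume that the embeddings are given. They do not address the existence question over all embeddings studied in [2]. They also leave open the case of a disconnected shared graph, where the embeddings no longer determine a unique lens-free overlay. Two further questions are whether MinBend-3 has a constant-factor approximation, and whether MinBend-2 can be solved in subquadratic time although $H$ may have quadratic size.

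## Appendix: Proofs for Section 2

### A.1 Potentials and overlays

*Proof of Lemma 1.* Form a plane graph with one vertex for each half-edge of $K$, one arc for each corner, and one arc for each edge of $K$. Its faces correspond to the vertices and faces of $K$. Label its arcs by $\alpha-\alpha_0$ and $r-r_0$.

The equations of a shape say exactly that the signed sum of the labels around every face is zero. The face boundaries generate all cycles, so this holds if and only if the labels are differences of a potential. ∎

The next proof is the usual argument behind the bigon criterion for curves on surfaces [9].

*Proof of Lemma 2.* For existence, draw the chords as straight segments in a disc, or as semicircles in the half-plane with the deck transformations acting as translations. Chords of one color do not alternate and hence are disjoint. Any two chords cross at most once, so there is no lens. A chord in the half-plane spans less than one period, since it does not alternate with its translates. Thus two edges cross at most twice, which gives the bounds on size and time.

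For uniqueness, suppose that two chords cross twice in some overlay. Then a red subarc and a blue subarc bound a disc. Choose such a disc minimal under inclusion. A red arc through its interior would have both ends on the blue side and would cut off a smaller such disc. The same holds for a blue arc, so the disc is a face.

A nontrivial deck transformation cannot preserve this compact face. Nor can it map one of its corners to the other, since it would then preserve the red chord. The face therefore projects to a lens.

Consequently, in a lens-free overlay two chords cross once if they alternate, and otherwise not at all. The chords crossing a given chord are pairwise disjoint, and each separates its two ends. So the order and the direction of these crossings are determined by the positions of the ends. This determines the rotation system. It also determines the outer face, as the only face whose boundary does not lift to a closed walk. ∎

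### A.2 Changing the end order

Fix any end order. In each sector of $H$, next to the vertex, insert a *wiring*. This is a sequence of crossings of neighboring edges that sorts the given order into the canonical one, such that exactly the pairs in the wrong order cross, once each. Call the result $H'$.

Two chords share at most one sector, and if they share one they do not cross in $H$. So no two chords cross twice in $H'$. By Lemma 2, $H'$ is the lens-free overlay for the given end order.

Suppose that $H'$ carries integer angles and rotations, with angle 1 at all corners of crossings. Define headings in each sector as in Section 2. Let $z_i$ be the heading of $e_i$ at its last crossing in the wiring, or its initial angle if it has no such crossing. The *induced data* on $H$ keep all rotations outside the wirings and all sector angles $\omega$, and give $e_i$ the angle $z_i$.

**Lemma 4.** *The data on $H'$ form a shape if and only if the induced data form a shape of $H$ and, at each wiring crossing of $e_i$ and $e_{i'}$ with $i<i'$,*
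$$\operatorname{heading}(e_{i'})=\operatorname{heading}(e_i)+1.\tag{5}$$

*Proof.* We remove the wiring crossings one at a time. The first crossing of a wiring, say of $e_i$ and $e_{i'}$, forms a two-sided face $D$ with the vertex. Change the potentials of the two half-edges at the vertex so that both sides of $D$ have rotation 0. This changes neither the headings at crossings nor the validity of any equation.

Equation (1) for $D$ now reads $(2-\alpha)+1=4$, where $\alpha=\operatorname{heading}(e_i)-\operatorname{heading}(e_{i'})$ is its angle at the vertex. This is exactly (5).

Assuming (5), delete $D$ and attach the two edges directly to the vertex, in exchanged order and with the same headings. The angle between them changes from $-1$ to $1$, and the two neighboring angles each decrease by 1. The angle sum at the vertex is unchanged.

Each face beside $D$ loses a corner at the crossing, worth 1 in (1), and gains 1 at the vertex. The face opposite $D$ trades one right angle for another. So all remaining equations are equivalent to the old ones, and induction applies. ∎

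### A.3 Proof of Theorem 1

**Part 1.** Take an OrthoSEFE with $b$ bends. We transform it in three steps.

*Separating overlaps.* Replace each vertex by a small square. Shift every segment of every bent exclusive edge sideways by a much smaller generic amount, letting end segments slide along the squares. Both drawings remain planar.

Two straight exclusive edges cannot overlap, since one would then pass through a vertex or both would have the same endpoints. So red and blue edges now meet only in right-angle crossings.

If two edges shared a port, at least one of them is bent. The two end segments of a bent edge are shifted independently. We can therefore choose the shifts so that *every pair sharing a port is in the reverse of its canonical order*.

Contract the squares, and assign angle 0 to a corner between two edges on the same side. We obtain an overlay with a shape. Indeed, a face boundary that passes a square at a corner of angle $\alpha$ makes two left turns and $\alpha$ right turns, and so contributes $2-\alpha$ to (1). We also record the sequence of left and right bends along each edge.

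*Removing lenses.* Let $D$ be a lens. Let $\rho$ and $\beta$ be the rotations of its red and blue side, traversed with $D$ on the left. By (1),
$$\rho+\beta=2.$$
Pull the two edges apart topologically so that both crossings vanish, and let each edge keep its own bends. We verify (1).

The face across the red side of $D$ received $2-\rho$ from that side and its two corners. It now borders the blue side instead and receives $\beta=2-\rho$. The face across the blue side is symmetric.

The two faces opposite $D$ at its corners merge. They were distinct, by Euler's formula, because the new overlay is still connected. The sum for the merged face is the total of their sums, minus 2 for the lost corners, minus $\rho+\beta$. This equals $4+4-4=4$ if both faces were bounded, and $4-4-4=-4$ otherwise.

So we again have a shape. Repeating this step leads to a lens-free overlay with the same end order and the same bend sequences. By Lemma 2, it is the overlay $H'$ for this end order.

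*Reading off the routings.* By Lemma 4, the induced data form an admissible shape of $H$. Let $W_i$ be the sequence of headings of $e_i$ from its port $d_i$ to its last wiring crossing. If there is no such crossing, let $W_i=(d_i)$.

Condition (R1) holds because both drawings were planar. For (R2), consider $i<i'$ with different colors. If $d_i<d_{i'}$, there is nothing to prove. Otherwise the pair is in the wrong order, by our choice of shifts in the case of equality. It then crosses in the wiring, and (5) gives (R2).

Finally, the walks and the rotations in $H$ are accounted for by disjoint sets of bends. So the total cost is at most $b$.

**Part 2.** Take an admissible shape of cost $b$ together with optimal routings. In each sector, order the edges by their ports $d_i$, breaking ties against the canonical order. The pairs that cross in the wiring are then the inverted pairs, that is, those with $i<i'$ and $d_i\ge d_{i'}$. As shown in the proof of Lemma 3(a), each index is the smaller member of all its inverted pairs or the larger member of all of them.

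*Choosing headings.* Let $\lambda_{i'}$ be the minimum of $\max W_l$ over all $l\ge i'$ for which $e_l$ has the color of $e_{i'}$. For an inverted pair put
$$x(i,i')=\min(d_i,\ \lambda_{i'}-1).$$
At their crossing, give $e_i$ the heading $x(i,i')$ and $e_{i'}$ the heading $x(i,i')+1$. Conditions (R1) and (R2) imply
$$\min W_i\le x(i,i')\le d_i,\qquad d_{i'}\le x(i,i')+1\le\max W_{i'}.\tag{6}$$
Moreover, $x$ is nondecreasing in each argument as that argument ranges over one color.

A smaller member $e_i$ crosses its partners in decreasing order of index. Its headings therefore descend from $d_i$ and stay at least $\min W_i$. A larger member $e_{i'}$ crosses its partners in increasing order of index. Its headings ascend from $d_{i'}$ and stay at most $\max W_{i'}$. In both cases, passing through the chosen headings and then continuing to the end of the given walk takes no more steps than that walk.

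Give each piece of the wiring the rotation required by its headings. Use Lemma 1 to change each $z_i$ to the last chosen heading, or to $d_i$ if there is none. This moves the remaining difference into the adjacent edge of $H$. By Lemma 4 we obtain a shape of $H'$ with $\sum|r(e)|\le b$. All its angles are positive, except for an angle 0 between each pair with equal ports.

*Merging equal ports.* Let $d_i=d_{i'}=d$ with $i<i'$. Their crossing is the first on both edges, so it forms a two-sided face with the vertex. By (6), $x=x(i,i')$ is $d-1$ or $d$.

Replace the two sides of this face by a single edge with port $d$ and rotation 0. The crossing becomes a vertex of degree 3. Starting from the new edge and proceeding counterclockwise, give it the angles
$$2+x-d,\qquad 1,\qquad 1+d-x.$$
These are positive and sum to 4. From this part of their boundary, the faces to the right and to the left receive $d-x$ and $x+1-d$, both before and after the replacement. So (1) is preserved.

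The edges $e_i$ and $e_{i'}$ both run along the new edge and then turn by $x-d$ and $x+1-d$. These turns equal the rotations of the two deleted sides, so the number of bends does not change.

*Drawing.* The shape is now proper, and Tamassia's theorem gives a planar orthogonal drawing of it. Every added vertex lies on exactly one red and one blue edge, and both pass straight through each remaining crossing. Following the original edges through this drawing yields planar drawings of $G_1$ and $G_2$ with the given embeddings. They coincide on $G_\cap$ and have at most $b$ bends in total. Wirings involve only adjacent edges, so independent edges cross exactly as in $H$. ∎
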